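\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\QD}{(\mathcal{QD})_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ujoin}{\,\underline{*}\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
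\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\POm}{\mathrm{P}\Omega}

\title[Quillen's Conjecture for odd primes]{Quillen's Conjecture for odd primes\\ via a tensor-product argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for $p$ odd, the poset of nontrivial elementary abelian $p$-subgroups of a finite group $G$ with $O_p(G)=1$ has nonzero reduced rational homology. This contains the theorem of Aschbacher--Smith and Piterman--Smith, without its hypothesis on unitary components. The proof does not use the list of simple groups having the Quillen dimension property. Most components are eliminated at once, by writing an attaching map as a sum of tensor products.
\end{abstract}

\maketitle

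\part{Introduction and earlier work}

\section{Introduction: Background and the main result}

Let $\Ap(G)$ be the poset of nontrivial elementary abelian $p$-subgroups of a finite group $G$. Quillen \cite{Qui78} proved that it is contractible when $O_p(G)>1$, and conjectured the converse. We study the usual stronger form of his conjecture:

\medskip
\noindent (H-QC) \quad If $O_p(G)=1$, then $\tH_*(\Ap(G),\QQ)\neq 0$.
\medskip

The main theorem of Piterman and Smith \cite[Thm~1.1]{PS25}, which extends that of Aschbacher and Smith \cite{AS93} from $p>5$, gives (H-QC) for odd $p$ under a hypothesis called (H2u). That hypothesis concerns the components $\PSU_n(q)$ of $G$ with $q$ odd and $p\mid q+1$. It asks that certain extensions of unitary groups have the Quillen dimension property $\QD$, that is, nonzero homology in the top degree. We prove their theorem with no such hypothesis.

\begin{theorem}\label{main}
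If $p$ is odd, then every finite group satisfies (H-QC).
\end{theorem}

\subsection*{Earlier proofs}
The statement is known. D\'iaz Ramos \cite{DR} obtained it by proving the required cases of $\QD$ and then applying \cite{PS25}. A recent preprint of OpenAI \cite{OAI} treats all primes; for odd $p$ it reproves the unitary property and again applies \cite{PS25}. Piterman \cite{Pit26} eliminates components in characteristic $p$ by extending the techniques of \cite{PS25}.

Thus the earlier proofs for odd $p$ all rest on two case analyses from \cite{AS93}. One establishes $\QD$ for the extensions of all simple groups outside a list of exceptions, and the other constructs Robinson subgroups for groups on that list. We use neither analysis, nor the replacement posets of \cite{PS25}, nor $\QD$ for unitary groups. Our inputs are the $p$-solvable and almost simple cases of the conjecture, the list of groups with a strongly $p$-embedded subgroup, and standard facts on simple groups. They are stated in Section~\ref{sec:prelim}, and they depend on the classification of finite simple groups.

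\begin{remark}[The strategy]
Let $L$ be a component of a minimal counterexample $G$, and put $K=C_G(L)$. Suppose for simplicity that $LK=L\times K$ is normal of index $p$. Up to homotopy, $\Ap(G)$ is $\Ap(L\times K)$ with one cone attached for each complement to $LK$. A complement amounts to two \emph{independent} choices, one in $G/K$ and one in $G/L$. So in homology the attaching map is a tensor product $f\otimes f'$, where $f$ is the attaching map of the almost simple group $G/K$. As $\Ap(G)$ is acyclic, $f\otimes f'$ is bijective. Its target is nonzero by induction, so $f$ is bijective too. Then $\Ap(G/K)$ is acyclic, against the almost simple case.

This argument never needs to know the homology of $\Ap(L)$. In its general form it disposes of every component apart from $\Sz(32)$ and some linear, unitary and $8$-dimensional orthogonal groups. The linear and unitary groups of odd characteristic need only a trace calculation or a cycle of dimension at most $2$. The rest fall to the same trace calculation or to Robinson's parity argument.
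\end{remark}

\begin{remark}[Sources, and plan of the paper]
Section~\ref{sec:prop} reworks known material. It gives a form of the homology propagation of \cite[0.27]{AS93} and \cite[\S\S3--4]{Pit21} (see also \cite[\S3]{OAI}), and Piterman's reduction to $O_{p'}(G)=1$. Section~\ref{sec:tensor} contains the tensor-product argument. The exact sequence used there is that of Segev and Webb \cite{SW94}. The closest earlier result is \cite{PS22}, which eliminates components with no outer automorphism of order $p$, and which also discards permuted components by a Mayer--Vietoris argument. Section~\ref{sec:linear} treats linear and unitary groups. Section~\ref{sec:rob} finishes the proof by Robinson's method \cite{Rob88}, in the manner of \cite{AK90,AS93}. To our knowledge the tensor factorization, and the induction on the centralizer of a tensor factor in Proposition~\ref{linB}, are new.
\end{remark}

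\section{Preliminaries}\label{sec:prelim}

From now on $p$ is odd. Homology has rational coefficients, and $\tH_{-1}(\emptyset)=\QQ$. For a group $X$ we abbreviate
\[ h(X):=\tH_*(\Ap(X)). \]
Simple groups are nonabelian, and are identified with their groups of inner automorphisms.

\subsection*{Posets and complexes}
Comparable poset maps are homotopic. If a complex $X$ arises from $Y$ by attaching cones over subcomplexes $Y_i$, there is an exact sequence
\begin{equation}\label{cones}
\cdots\to\bigoplus_i\tH_n(Y_i)\to\tH_n(Y)\to\tH_n(X)\to\bigoplus_i\tH_{n-1}(Y_i)\to\cdots .
\end{equation}
If $g$ is an automorphism of a poset $X$, the alternating sum of its traces on $\tH_*(X)$ is the reduced Euler characteristic $\tilde\chi(X^g)$ of the fixed subposet.

For posets $S$ and $T$, let $S\ujoin T=(S\cup\{1\})\times(T\cup\{1\})-\{(1,1)\}$, where $1$ is a new least element. Sending $(s,t)$ to $t$ if $t\ne1$, and to $s$ otherwise, is a homotopy equivalence onto the join $S*T$. The reduced homology of the join is naturally $\tH_*(S)\otimes\tH_*(T)$, with a shift of degree. For groups $K$ and $L$, multiplication $\Ap(K)\ujoin\Ap(L)\to\Ap(K\times L)$ is a homotopy equivalence \cite[1.9, 2.6]{Qui78}. Hence so is
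\begin{equation}\label{join}
j:\Ap(K\times L)\to\Ap(K)*\Ap(L),\qquad
j(E)=\begin{cases}E\cap L&\text{if }E\cap L\ne1,\\ \mathrm{pr}_K(E)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{infl}
Let $J\le G$, and let $A\in\Ap(G)\cup\{1\}$ with $A\cap J=1$. Then $C\mapsto AC$ and $E\mapsto E\cap J$ are inverse homotopy equivalences between $\Ap(C_J(A))$ and $\{E\in\Ap(G): E>A,\ E\cap J\neq1\}$.
\end{lemma}

\begin{proof}
We have $AC\cap J=C$ and $A(E\cap J)\le E$.
\end{proof}

\subsection*{Quoted results on \texorpdfstring{$\Ap$}{Ap}-posets}
\providecommand{\texorpdfstring}[2]{#1}
\begin{enumerate}
\item[(A)] If an elementary abelian $p$-group $A$ of rank $k\geq 1$ acts faithfully on a $p'$-group $R$, then $\tH_{k-1}(\Ap(R\rtimes A))\ne0$. This is due to Quillen for solvable $R$, and to Alperin and others in general; see \cite[Thm~8.2.12]{Smi11}.
\item[(B)] If $X$ is almost simple, then $h(X)\ne0$ \cite{AK90}.
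\item[(C)] Let $L$ be simple of order divisible by $p$, and let $x\le\Aut(L)$ be a subgroup of order $p$ not in $L$. Then $\Ap(Lx)$ is connected, unless $L$ is $\PSL_2(8)$ or $\Sz(32)$. This is read off from the list of groups of $p$-rank at least $2$ with a strongly $p$-embedded subgroup; see \cite[\S7.6]{GLS98}, \cite[\S6]{Asc93} or \cite[Prop.~2.5]{PaS11}.
\end{enumerate}

\subsection*{Groups of Lie type}
We use the structure of $\Out(L)$ given in \cite[2.5.12]{GLS98}, and the following facts about a simple group $L$ of Lie type.
\begin{enumerate}
\item[(L1)] If $\varphi$ is a field automorphism of order $p$, every element of order $p$ in the coset $\Inndiag(L)\varphi$ is $\Inndiag(L)$-conjugate to $\varphi$ \cite[4.9.1]{GLS98}.
\item[(L2)] In characteristic $p$, the $L$-module $h(L)$ is the Steinberg module, in a single degree \cite[3.1]{Qui78}. So $\tilde\chi(\Ap(L)^g)\ne0$ for every $p'$-element $g\in L$.
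\item[(L3)] In characteristic $2$, the centralizer of an involution lies in a proper parabolic subgroup $P$ (Borel--Tits), and $C_{\Aut(L)}(O_2(P))$ is a $2$-group for every proper parabolic $P$ \cite[\S3.1]{GLS98}, \cite[(13-2)]{GL83}.
\end{enumerate}
We also use Zsigmondy's theorem: for integers $a,N$ with $|a|\ge3$ and $N\ge3$, there is a prime modulo which $a$ has order $N$.

\part{Two techniques}

\section{Homology propagation through a single link}\label{sec:prop}

\begin{definition}
Let $A\in\Ap(H)$ have rank $k$, and let $Y$ be the poset of nontrivial subgroups of the $H$-conjugates of $A$. We call $A$ \emph{essential in $H$} if $\tH_{k-1}(Y)\neq0$.
\end{definition}

\begin{lemma}\label{count}
Suppose that $k\ge2$. For a hyperplane $M$ of $A$, let $\nu(M)$ be the number of $H$-conjugates of $A$ containing $M$. If $\sum_M 1/\nu(M)<p^{k-1}$, then $A$ is essential in $H$.
\end{lemma}

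\begin{proof}
Let $Y_i$ consist of the members of $Y$ of rank at most $i$, and let $n_i$ be the number of rank $i$. The nontrivial proper subspaces of $\mathbb F_p^i$ form a wedge of $p^{\binom i2}$ spheres of dimension $i-2$, so $\dim H_{i-1}(Y_i,Y_{i-1})=n_ip^{\binom i2}$. Now $\tH_{k-1}(Y)$ is the kernel of the boundary map
\[ H_{k-1}(Y_k,Y_{k-1})\to\tH_{k-2}(Y_{k-1})\subseteq H_{k-2}(Y_{k-1},Y_{k-2}). \]
Since $n_{k-1}=n_k\sum_M1/\nu(M)$, the source has the larger dimension.
\end{proof}

\begin{proposition}[Propagation]\label{prop}
Let $J\le G$, and let $A\in\Ap(G)\cup\{1\}$ with $A\cap J=1$. Assume:
\begin{enumerate}
\item $h(C_J(A))\ne0$;
\item $h(C_J(E))=0$ for all $E\in\Ap(G)$ with $E>A$ and $E\cap J=1$;
\item $A=1$, or $A$ is essential in a subgroup $H$ that centralizes $C_J(A)$.
\end{enumerate}
Then $h(G)\ne0$.
\end{proposition}

\begin{proof}
Put $X=\Ap(G)$, $T=\Ap(C_J(A))$ and $Z=\{E\in X_{>A}:E\cap J\ne1\}$. Adjoin the other members $E$ of $X_{>A}$ to $Z$, in order of increasing size. When $E$ is adjoined, its upper link is $Z_{>E}$, which is acyclic by (2) and Lemma~\ref{infl}. So the homology never changes, and $C\mapsto AC$ induces an isomorphism $\tH_*(T)\to\tH_*(X_{>A})$. If $A=1$ we are done.

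Otherwise take $k$ and $Y$ as in the definition, and put $S=X_{<A}$. After conjugation, some nonzero $(k-1)$-cycle of $Y$ involves the vertex $A$. Its link at $A$ is a nonzero class $\alpha\in\tH_{k-2}(S)$ that vanishes in $Y-\{A\}$. Choose $0\neq\beta\in\tH_*(T)$, and consider $\alpha\otimes\beta\in\tH_*(S\ujoin T)$ under the two maps
\[ \mu(D,C)=DC,\qquad \mu'(D,C)=\begin{cases}D&\text{if }C=1,\\ AC&\text{if }C\ne1.\end{cases} \]
Both take values in $X-\{A\}$, and $\mu\le\mu'$. The map $\mu'$ is a homology isomorphism onto the link $S*X_{>A}$ of $A$. By (3), $\mu$ extends to a map $(Y-\{A\})\ujoin T\to X-\{A\}$, so it kills $\alpha\otimes\beta$. Thus a nonzero class in the link of $A$ vanishes in $X-\{A\}$, and $\tH_*(X)\ne0$ by \eqref{cones}.
\end{proof}

We assume the following for the rest of the paper, and seek a contradiction.

\begin{hypothesis}
$O_p(G)=1$ and $h(G)=0$, while every group of smaller order satisfies (H-QC).
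\end{hypothesis}

\begin{proposition}\label{reduce}
We have $O_{p'}(G)=1$. The components $L$ of $G$ are simple of order divisible by $p$, and their direct product $F^*(G)$ has trivial centralizer. Moreover $O_p(C_G(L))=1$ and $h(C_G(L))\ne0$.
\end{proposition}

\begin{proof}
Suppose that $R=O_{p'}(G)\ne1$, and put $J=C_G(R)$. If $J=G$, then $\Ap(G)\cong\Ap(G/R)$ and $O_p(G/R)=1$, against minimality. So $J$ is a proper normal subgroup, and $h(J)\ne0$. Choose $A\in\Ap(G)\cup\{1\}$ maximal subject to $A\cap J=1$ and $h(C_J(A))\ne0$. If $A\ne1$, it is essential in $RA$ by (A). Proposition~\ref{prop} now gives $h(G)\ne0$, a contradiction.

So $F(G)=1$, and the second sentence is standard. The product of the components other than $L$ is normal in $C_G(L)$ and meets $O_p(C_G(L))$ trivially. Hence $O_p(C_G(L))$ centralizes $F^*(G)$, and is trivial. Minimality gives $h(C_G(L))\ne0$.
\end{proof}

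Distinct components meet trivially, so an element centralizing a nontrivial subgroup of a component normalizes that component.

\section{Eliminating components by a tensor factorization}\label{sec:tensor}

\begin{definition}
An \emph{outer} of a simple group $L$ is a subgroup $x\le\Aut(L)$ of order $p$ not contained in $L$. Its \emph{type} is its image in $\Out(L)$. We say that $L$ has \emph{cyclic outers} if every member of $\Ap(\Aut(L))$ meeting $L$ trivially has order $p$. For a type $c$, the inclusions $C_L(x)\le L$ induce a map
\[ f_c:\ M_c:=\bigoplus_{x\text{ of type }c}h(C_L(x))\longrightarrow h(L). \]
\end{definition}

Suppose that $L$ has cyclic outers and $L\le X\le\Aut(L)$. Then $\Ap(X)$ consists of the outers in $X$ and the subgroups meeting $L$ nontrivially. By Lemma~\ref{infl}, the sequence \eqref{cones} becomes the long exact sequence
\begin{equation}\label{as}
\cdots\to\bigoplus_{c\le X/L}M_c\xrightarrow{\ \sum f_c\ }h(L)\to h(X)\to\cdots .
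\end{equation}

\begin{theorem}\label{tensor}
Let $L$ be a component of $G$ with cyclic outers, other than $\PSL_2(8)$ and $\Sz(32)$. Put $K=C_G(L)$. Then there are vector spaces $M'_c$ and linear maps $f'_c:M_c'\to h(K)$, one for each type $c$, such that
\[ F=\sum_c f_c\otimes f'_c:\ \bigoplus_c M_c\otimes M'_c\longrightarrow h(L)\otimes h(K) \]
is an isomorphism.
\end{theorem}

\begin{proof}
Put $N=N_G(L)$ and $H=K\times L$, so that $N/H\le\Out(L)$. Let $\mathcal O$ be the set of members of $\Ap(N)$ meeting $H$ trivially. They all have order $p$, since $L$ has cyclic outers. For $B\in\mathcal O$ we have $C_H(B)=C_K(B)\times C_L(B)$.

Let $W$ be the complex obtained from $\Ap(K)*\Ap(L)$ by attaching, for each $B\in\mathcal O$, a cone with vertex $B$ over $\Ap(C_K(B))*\Ap(C_L(B))$. Let $W_0$ be the subcomplex spanned by the vertices outside $\Ap(L)$.

\medskip
\textbf{Step 1.} \emph{The map $\tH_*(W)\to H_*(W,W_0)$ is zero.}

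Define a simplicial map $\psi:\Ap(N)\to W$ by $\psi(B)=B$ for $B\in\mathcal O$, and $\psi(E)=j(E\cap H)$ otherwise, with $j$ as in \eqref{join}. By Lemma~\ref{infl} and \eqref{join}, it restricts to homotopy equivalences from $\Ap(N)-\mathcal O$ to $\Ap(K)*\Ap(L)$, and from the link of each $B$ in $\Ap(N)$ to its link in $W$. So $\psi$ is a homology isomorphism, by \eqref{cones} and the five lemma.

The subposets $\Ap(N)$ and $Y=\{E\in\Ap(G):E\cap L=1\}$ are closed downward and cover $\Ap(G)$. As $h(G)=0$, the Mayer--Vietoris sequence shows that $\tH_*(Y\cap\Ap(N))\to h(N)$ is onto. Since $\psi$ sends $Y\cap\Ap(N)$ into $W_0$, the map $\tH_*(W_0)\to\tH_*(W)$ is onto, as required.

\medskip
\textbf{Step 2.} \emph{Comparing two exact sequences.}

Write $h^+(X)$ for the unreduced homology of $\Ap(X)$. Passing from $W$ to $(W,W_0)$ discards the simplices with no vertex in $\Ap(L)$. In other words, it replaces the augmented chain complexes of $\Ap(L)$ and the $\Ap(C_L(B))$ by the ordinary ones. So \eqref{cones} gives a map of long exact sequences
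\[
\begin{array}{ccccccc}
\bigoplus_B h(C_L(B))\otimes h(C_K(B))&\xrightarrow{\ F\ }&h(L)\otimes h(K)&\to&\tH_*(W)&\xrightarrow{\ \partial\ }&\cdots\\
\downarrow&&\downarrow&&\downarrow&&\\
\bigoplus_B h^+(C_L(B))\otimes h(C_K(B))&\xrightarrow{F^+}&h^+(L)\otimes h(K)&\to&H_*(W,W_0)&\to&\cdots
\end{array}
\]
where $F$ and $F^+$ are induced by inclusions. Since $p$ divides $|L|$, it divides each $|C_L(B)|$, so the first two vertical maps are injective. The third is zero by Step~1. Therefore $\partial=0$, and
\begin{equation}\label{half}
F\text{ is injective},\qquad h(L)\otimes h(K)\subseteq\operatorname{im}F^+ .
\end{equation}

\textbf{Step 3.} \emph{The map $F$ has the stated form.}

For a type $c\not\le N/H$, put $M'_c=0$. For a type $c\le N/H$, let $N_c$ be its preimage in $N$. Then $N_c$ is the fibre product of $N_c/K$ and $N_c/L$ over $c$. So $B\mapsto(BK/K,\,BL/L)$ is a bijection from the members of $\mathcal O$ with image $c$ to the set of \emph{all} pairs $(x,y)$, where $x$ is an outer of type $c$ and $y$ is a complement to $H/L\cong K$ in $N_c/L$. Here $C_L(B)=C_L(x)$ and $C_K(B)=C_K(y)$. Take $M'_c=\bigoplus_y h(C_K(y))$, with $f'_c$ induced by the inclusions. Then $F=\sum f_c\otimes f'_c$.

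\medskip
\textbf{Step 4.} \emph{The map $F$ is onto.}

The maps $F$ and $F^+$ preserve the degree of the first tensor factor, and they agree when that degree is positive. So by \eqref{half} it suffices to show that $\Ap(L)$ is connected. Suppose it is not.

Assume that some $M'_c\ne0$. Then $f_c$ is injective, by \eqref{half}. It is onto in degree $0$, by (C) and \eqref{as}. Form a bipartite graph whose vertices are the outers of type $c$ and the connected components of $\Ap(L)$. For each connected component of $\Ap(C_L(x))$, draw an edge from $x$ to the connected component of $\Ap(L)$ containing it. The groups $\tH_1$ and $\tH_0$ of this graph are the kernel and cokernel of $f_c$ in degree $0$. So the graph is a finite tree, and $L$ fixes a vertex. But $L$ normalizes no outer, and by Sylow's theorem it is transitive on the two or more connected components of $\Ap(L)$.

Hence all $M'_c=0$, and so $F^+=0$. This contradicts \eqref{half}, as $h(L)\ne0$ and $h(K)\ne0$.
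\end{proof}

\begin{corollary}\label{elim}
Let $L$ be a component of $G$ other than $\PSL_2(8)$ and $\Sz(32)$. Then neither of the following holds:
\begin{enumerate}
\item[(a)] $L$ has at most two types.
\item[(b)] $L$ has cyclic outers, and some $g\in L$ centralizes no outer and has $\tilde\chi(\Ap(L)^g)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). A subgroup of rank $2$ meeting $L$ trivially would give $p+1$ types, so $L$ has cyclic outers and Theorem~\ref{tensor} applies. We may take $M'_c=0$ whenever $M_c=0$. Then each $f'_c$ is injective, and we regard the $M'_c$ as subspaces of $h(K)\ne0$. As there are at most two, some basis of $h(K)$ contains a basis of each. Then $F$ is the direct sum, over the basis vectors $v$, of the maps
\[ \sum_{c\in I(v)}f_c:\bigoplus_{c\in I(v)}M_c\to h(L),\qquad I(v)=\{c:v\in M'_c\}. \]
So each of these is bijective. Fix $v$, and let $X/L\le\Out(L)$ be generated by $I(v)$. The types in $X/L$ are exactly those in $I(v)$, since $I(v)$ has at most one member or else contains every type. By \eqref{as} we get $h(X)=0$, against (B).

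Assume (b). The isomorphism $F$ preserves the degree of the first factor, and commutes with $g$ acting on that factor. Take alternating traces of $g$ with respect to this degree. On the target we get $\tilde\chi(\Ap(L)^g)\dim h(K)\ne0$. On the source we get $0$, because $g$ permutes the summands $h(C_L(x))$ without fixing any. Indeed, if $g$ normalized $x$, then $[g,x]\le L\cap x=1$.
\end{proof}

As usual, $\PSL^+=\PSL$ and $\PSL^-=\PSU$, and similarly for $\GL$, $\SL$ and $\PGL$.

\begin{corollary}\label{list}
Every component $L$ of $G$ is one of the following:
\begin{enumerate}
\item $\PSL_n^\eps(q)$, with $n\ge3$ and $q=q_0^p$;
\item $\POm_8^+(q)$, with $p=3$ and $q$ odd or a cube;
\item $\PSL_2(8)$ or $\Sz(32)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that any other simple group has at most two types. For alternating and sporadic groups and the Tits group, $\Out(L)$ is a $2$-group. Let $L$ be of Lie type, and put $D=\Inndiag(L)/L$.

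If $L=\PSL_n^\eps(q)$ with $n\geq3$, and $q$ is not a $p$-th power, then $D$ is cyclic and normal of $p'$-index in $\Out(L)$. If $L=\POm_8^+(q)$, then $\Out(L)$ is the direct product of a cyclic group of field automorphisms with $\Sym_3$ ($q$ even) or $\Sym_4$ ($q$ odd). In both cases, outside (1) and (2), $\Out(L)$ has at most one subgroup of order $p$.

In the other families $|D|\le4$, and $\Out(L)/D$ has a cyclic Sylow $p$-subgroup, which is the image of a central $p$-subgroup of $\Out(L)$. So there is at most one type unless $p$ divides $|D|$, that is, unless $p=|D|=3$ and $L$ is $E_6(q)$ or ${}^2E_6(q)$. There an outer either has type $D$ or, by (L1), is conjugate to the standard group of field automorphisms of order $3$. The latter has central image in $\Out(L)$, so there are at most two types.
\end{proof}

\part{Applying the techniques to the remaining components}

\section{Eliminating linear and unitary components of odd characteristic}\label{sec:linear}

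In this section $L=\PSL_n^\eps(q)$, with $n\ge3$ and $q=q_0^p$ odd. We write matrices in a basis that is orthonormal when $\eps=-$. Put $P=\PGL_n^\eps(q)$. Let $\Phi$ be the Sylow $p$-subgroup of the cyclic group of field automorphisms acting on matrix entries, and let $\varphi\in\Phi$ have order $p$. Then $P\Phi$ contains all $p$-elements of $\Aut(L)$, and $C_P(\varphi)=\PGL_n^\eps(q_0)$. By (L1), every outer not in $P$ is $P$-conjugate to $\gen\varphi$.

\begin{proposition}\label{linA}
If $p\nmid(n,q-\eps)$, then $L$ is not a component of $G$.
\end{proposition}

\begin{proof}
We verify Corollary~\ref{elim}(b). Here $\Out(L)$ has cyclic Sylow $p$-subgroups, so $L$ has cyclic outers, and all of them are conjugate to $\gen\varphi$. Put $Q=\eps q$ and
\[ t_n=|(Q^n-1)/(Q-1)|,\qquad t_{n-1}=|Q^{n-1}-1|. \]
If $p$ divided both, we would have $Q\equiv1$ and then $n\equiv0\pmod p$. So we can choose $k\in\{n,n-1\}$ with $p\nmid t_k$.

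Let $\ell$ be a prime modulo which $\eps q_0$ has order $kp$. Then $\ell>kp>n$, and $Q$ has order $k$ modulo $\ell$. So $\SL_n^\eps(q)$ has an element $g$ of order $\ell$ with distinct eigenvalues $\lambda,\lambda^Q,\dots,\lambda^{Q^{k-1}}$, together with $1$ if $k=n-1$. Its centralizer in $\GL_n^\eps(q)$ is a torus whose image in $P$ has order $t_k$. Since $kp>n$, the prime $\ell$ does not divide $|\PGL_n^\eps(q_0)|$. Hence $g$ centralizes no outer.

If $p\mid q$, then (L2) completes the proof. Otherwise suppose that $g$ normalizes $E\in\Ap(L)$. Lift $E$ to a $p$-subgroup of $\SL_n^\eps(q)$, whose centre is a $p'$-group. Then $g$ permutes the at most $n$ eigenspaces of $E$ over the algebraic closure. As $\ell>n$, it fixes each of them, and so centralizes $E$. This is impossible, since $p\nmid t_k$. Thus $\tilde\chi(\Ap(L)^g)=-1$.
\end{proof}

Now suppose that $p\mid(n,q-\eps)$. Then $p\mid q_0-\eps$, so $q_0\ge2p-1\geq 5$. Write $n=pm$, and write the natural module as a tensor product of spaces of dimensions $p$ and $m$. This gives $\Phi$-invariant subgroups
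\[ P_1\times P_2\le P,\qquad P_1=\PGL_p^\eps(q),\quad P_2=\PGL_m^\eps(q),\quad L_1=\PSL^\eps_p(q)\le L . \]
Let $\omega$ be a primitive $p$-th root of unity. The matrix $\diag(1,\omega,\dots,\omega^{p-1})$ and the permutation matrix of the $p$-cycle $(1\,2\,\dots\,p)$ generate an irreducible extraspecial group of exponent $p$. Its image $E\le L_1$ is elementary abelian of rank $2$, and is centralized by $\Phi$.

A matrix centralizing $E$ modulo scalars commutes with both generators, once it is multiplied by a suitable element of the extraspecial group. So Schur's lemma gives $C_P(E)=E\times P_2$ and $C_{P_1}(E)=E$. As $E\Phi$ acts faithfully on $L_1$, it follows that
\begin{equation}\label{cent}
C_{P\Phi}(E)=(E\times P_2)\Phi,\qquad C_{P\Phi}(L_1)=P_2 .
\end{equation}

\begin{lemma}\label{ess}
The group $E$ is essential in $L_1$, and $E\times\gen\varphi$ is essential in $L_1\gen\varphi$.
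\end{lemma}

\begin{proof}
Let $A$ be $E$ or $E\times\gen\varphi$. We show that $\nu(M)\ge2$ for each hyperplane $M\ne E$ of $A$. Lemma~\ref{count} then applies, because $(p+1)/2<p$ and $1+(p^2+p)/2<p^2$.

We have $M=\gen z$ or $M=\gen{z,e\varphi}$, with $1\ne z\in E$ and $e\in E$. A lift of $z$ has $p$ distinct eigenlines. They are spanned by $\varphi$-fixed vectors, and are mutually orthogonal if $\eps=-$. They are permuted cyclically by each element of $E-\gen z$. Let $T$ be the group of matrices acting on each of these lines by a $(q-\eps)$-th root of unity. We find a nonscalar $p'$-element $t\in T$ centralizing $M$.

If $M=\gen z$, or if $e\in\gen z$, take $t=(-1,1,\dots,1)$. Otherwise note that $(q-\eps)/(q_0-\eps)$ exceeds $p$ and is not divisible by $p^2$. So some $(q-\eps)$-th root of unity $\lambda$ of $p'$-order is moved by $\varphi$. Take for $t$ the product of the $p$ conjugates of $(\lambda,1,\dots,1)$ under $\gen{e\varphi}$.

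The image of $t$ in $P_1$ is nontrivial, and lies in $L_1$ because $|P_1:L_1|=p$. If it normalized $E$, then $[t,E]\le\gen z$, since only $\gen z$ fixes the eigenlines. By coprime action $t$ would then centralize $E$, against $C_{P_1}(E)=E$. So $A^t\ne A$, and both contain $M$.
\end{proof}

\begin{proposition}\label{linB}
If $p\mid(n,q-\eps)$, then $L$ is not a component of $G$.
\end{proposition}

\begin{proof}
Suppose that it is, and put $K=C_G(L)$. Call $b\in N_G(L)$ \emph{field-like} if it has order $p$ and induces an automorphism outside $P$. We distinguish two cases.

\smallskip
\textbf{Case 1.} Some field-like $b$ has $O_p(C_K(b))=1$. After replacing $b$ by a power and changing the basis, we may assume that $b$ induces $\varphi$. Put $A=E\times\gen b$, $H=L_1\gen b$ and $P_0=\PGL_m^\eps(q_0)\le P_2$.

\smallskip
\textbf{Case 2.} No field-like $b$ has this property. Put $A=E$, $H=L_1$ and $P_0=P_2$.

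\smallskip
In both cases $O_p(C_K(A))=1$. We apply Proposition~\ref{prop} with
\[ J=C_G(L_1), \]
to reach the contradiction $h(G)\ne0$. Note that $K\trianglelefteq J\le N_G(L)$ and $A\cap J=1$. Condition (3) holds by Lemma~\ref{ess}.

For (1), let $O=O_p(C_J(A))$. By \eqref{cent}, the image of $O$ in $\Aut(L)$ lies in $P_0$. If $m=1$, then $P_0=1$. Otherwise $P_0$ is almost simple, as $q_0\ge5$, and its socle lies in $L\cap C_J(A)$ and so normalizes that image. Either way the image is trivial. Hence $O\le O_p(C_K(A))=1$, and minimality gives $h(C_J(A))\ne0$.

For (2), let $D\in\Ap(G)$ with $D>A$ and $D\cap J=1$. Then $D$ normalizes $L$. By \eqref{cent}, an element of $D$ that induces an automorphism in $P$ lies in $EJ\cap D=E$. So $D/E$ embeds in the cyclic group $\Phi$, and $D=E\times\gen{b'}$ with $b'$ field-like. In Case~1 this contradicts $D>A$. In Case~2, the group $C_K(b')$ has nontrivial $p$-core and is normal in $C_J(b')=C_J(D)$. So $O_p(C_J(D))\ne1$, and $h(C_J(D))=0$.
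\end{proof}

\section{Robinson subgroups and the proof of the main theorem}\label{sec:rob}

\begin{definition}
A \emph{Robinson subgroup} of a simple group $L$ will mean a subgroup $\gen g\times R\le L$, with $g$ of odd order and $R$ a nontrivial $2$-group, that normalizes no member of $\Ap(\Aut(L))$.
\end{definition}

We will use the following remark three times. If $Q\le L\trianglelefteq X$, and $Q$ normalizes a subgroup $E\le X$ with $E\cap L=1$, then $[E,Q]=1$.

\begin{lemma}\label{even}
Let $L$ be a group in Corollary~\ref{list} of characteristic $2$. Then a Sylow $2$-subgroup $U$ of $L$ is a Robinson subgroup.
\end{lemma}

\begin{proof}
The field has order at least $8$, so $Z(U)$ contains a four-group $Z$. Suppose that $U$ normalizes $E\in\Ap(\Aut(L))$, and put $E_0=E\cap L$. For $1\ne z\in Z$, choose a proper parabolic subgroup $P\ge C_L(z)$. Then $O_2(P)\le U$, so $C_{E_0}(z)$ and $O_2(P)$ normalize each other, and hence commute. By (L3), $C_{E_0}(z)=1$. These three centralizers generate $E_0$, so $E_0=1$. Now $E$ centralizes $U$, against (L3) for a Borel subgroup.
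\end{proof}

\begin{lemma}\label{D4}
Let $p=3$, and suppose that $L=\POm_8^+(q)$ is a component of $G$, with $q$ odd. Then $L$ has a Robinson subgroup.
\end{lemma}

\begin{proof}
Let $V$ be the natural module. We identify elements and subgroups of odd order in $L$ with their unique odd-order lifts to $\Omega(V)$ and to the spin group. If such an element $g$ has eigenvalues $\lambda_1^{\pm1},\dots,\lambda_4^{\pm1}$ on $V$, its eigenvalues on the half-spin modules are the products $\prod\lambda_i^{\pm1/2}$, with square roots of odd order. We need two observations.

\smallskip
(i) \emph{Suppose that $g$ has the eigenvalue $1$ on $V$, but on neither half-spin module. Then every automorphism of $L$ fixing $g$ is induced by a semisimilarity of $V$.} Indeed $\Aut(L)$ permutes these three modules up to field twists, and the stabilizer of $V$ is the group induced by semisimilarities.

\smallskip
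(ii) \emph{If $3\nmid q$ and $g$ has order prime to $6$, then $g$ centralizes each $E\in\mathcal A_3(L)$ that it normalizes.} Indeed $g$ permutes the at most four inverse pairs of nontrivial characters of $E$ occurring in $V$ over the algebraic closure, and so it fixes each of these characters.

\medskip
\textbf{Case 1.} \emph{$q$ is not a cube.} We exclude this case by Corollary~\ref{elim}(b). The Sylow $3$-subgroups of $\Out(L)$ have order $3$. So $L$ has cyclic outers, and none of them is induced by semisimilarities. Write $V=V'\perp V''$, with both summands of dimension $4$ and minus type. Choose $g\in\Omega(V')\cong\PSL_2(q^2)$ of odd prime order $\ell\mid q^2+1$; then $\ell\ge5$. Its eigenvalues on $V'$ are $\lambda^{\pm1},\lambda^{\pm q}$, so its half-spin eigenvalues are $\lambda^{(\pm1\pm q)/2}\ne1$. By (i), $g$ centralizes no outer.

If $3\mid q$, then $\tilde\chi(\mathcal A_3(L)^g)\ne0$ by (L2). Otherwise (ii) gives $\mathcal A_3(L)^g=\mathcal A_3(C_L(g))=\mathcal A_3(\Omega(V''))$. This is a discrete set with more than one point, since $\PSL_2(q^2)$ has nontrivial cyclic Sylow $3$-subgroups. Again $\tilde\chi\ne0$.

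\medskip
\textbf{Case 2.} \emph{$q=q_0^3$.} Put $\eta=-1$ if $q\equiv-1\pmod3$, and $\eta=1$ otherwise, so that $3\nmid q+\eta$. Write $V=V_1\perp\dots\perp V_4$, with isometric planes $V_i$ such that $\SO(V_i)$ is cyclic of order $q+\eta$. The number $s=q_0^2-\eta q_0+1$ is an odd divisor of $q+\eta$. We have $s\ge7$, and $s\ge31$ if $3\nmid q$. Let $u$ be a rotation of order $s$, with eigenvalues $\lambda^{\pm1}$, and put
\[ g=(1,u,u,u)\ \text{ if }3\mid q,\qquad g=(1,u,u^2,u^4)\ \text{ if }3\nmid q . \]
The half-spin eigenvalues of $g$ are $\lambda^{i/2}$ with $0<|i|<s$, so (i) applies to $g$.

Let $\hat R\le\Omega(V)$ consist of the elements $(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. The $V_i$ are the eigenspaces of four distinct characters of $\hat R$. Its image $R$ in $L$ is a four-group. Suppose that $\gen g\times R$ normalizes $E\in\mathcal A_3(\Aut(L))$.

We claim that $E_0=E\cap L$ is trivial. If $3\mid q$ and $E_0\ne1$, then $C_V(E_0)\cap[V,E_0]$ is a nonzero totally singular $\hat R$-invariant subspace. It must meet some $V_i$ nontrivially, but the $V_i$ are anisotropic. If $3\nmid q$, then $E_0$ centralizes $g$ by (ii). As $g$ has disjoint sets of eigenvalues on the four planes, $E_0$ lies in the $3'$-group $\prod\mathrm O(V_i)$. This proves the claim.

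So any $1\ne\sigma\in E$ centralizes $g$ and $R$. By coprime action it centralizes $\hat R$. By (i) it is induced by a semisimilarity, which therefore preserves $V_2$ and commutes with $u$ there. The associated field automorphism has order $3$, because $\sigma\notin L$ and the similarities induce a $2$-subgroup of $\Out(L)$. Hence the trace $\lambda+\lambda^{-1}$ of $u$ lies in $\mathbb F_{q_0}$, and $s$ divides $q_0^2-1$. This is impossible, as $s$ is odd and $s>(q_0^2-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_1,\dots,L_t$ be the components of our minimal counterexample $G$. By Corollary~\ref{list}, Propositions~\ref{linA} and~\ref{linB}, and Lemmas~\ref{even} and~\ref{D4}, each $L_i$ has a Robinson subgroup $Q_i=\gen{g_i}\times R_i$. Put
\[ g=g_1\cdots g_t,\qquad R=R_1\times\dots\times R_t,\qquad Q=\gen g\times R . \]

Suppose that $Q$ normalizes some $E\in\Ap(G)$. The projection of $E\cap F^*(G)$ to $L_i$ is normalized by $Q_i$, so it is trivial. Thus $E\cap F^*(G)=1$, and $E$ centralizes $Q$. Since $R_i\ne1$, the group $E$ normalizes each $L_i$, and so it centralizes each $Q_i$. Its image in $\Aut(L_i)$ is therefore trivial for every $i$. This contradicts $C_G(F^*(G))=1$.

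So the $2$-group $R$ fixes no point of the poset $\Ap(G)^g$, and hence no nonempty chain. It follows that $\tilde\chi(\Ap(G)^g)$ is odd. But this number is the alternating sum of the traces of $g$ on $h(G)=0$. This contradiction proves the theorem.
\end{proof}

\end{document}
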